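# Beyond Second-Price Auctions: Minimax Regret against the Second-Best Benchmark

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers one item to $n$ buyers whose values are i.i.d. from an unknown distribution on $[0,1]$. Anunrojwong, Balseiro and Besbes proved that a second-price auction with a random reserve minimizes worst-case regret against a seller who knows the values. They left open the *second-best* benchmark, a seller who knows only the distribution.

We show that against this benchmark every second-price auction with a random reserve is strictly suboptimal, for every $n\ge2$. We introduce an auction that waives its reserve when the second-highest bid is large. It improves the regret guarantee for every $n\ge2$, from $0.2815$ to $0.2308$ in the limit. For all sufficiently large $n$, we find the exact minimax regret and an optimal mechanism among all dominant-strategy mechanisms that sell only to a highest bidder. Finally, we prove that in large markets the seller does strictly better by sometimes selling to a lower bidder.

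**Keywords:** prior-independent auctions, minimax regret, second-best benchmark, ironing.

## 1 Introduction

How much revenue does a seller lose by not knowing the distribution of values? Anunrojwong, Balseiro and Besbes [1], henceforth ABB, measure the loss against the expected highest value, the *first-best* benchmark. Their main theorem shows that a second-price auction (SPA) with a random reserve is minimax optimal among dominant strategy incentive compatible (DSIC) mechanisms. Its regret decreases from $0.3238$ at $n=2$ to $0.2815$ as $n\to\infty$.

That benchmark includes information rents that even a seller who knows the distribution cannot collect. The second-best benchmark, the revenue of Myerson's optimal auction, isolates the cost of not knowing the distribution. ABB pose the extension of their theorem to this benchmark as an open problem and observe that it has no pure saddle point. They prove a lower bound of $e^{-2}\approx0.1353$. To our knowledge, the best upper bound so far is the one implied by their main theorem.

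### 1.1 Summary of Main Contributions

**An exact solution for standard mechanisms.** A mechanism is *standard* if only a highest bidder can win. Its prices may be asymmetric and may depend on all rival bids. Theorem 1 gives an optimal standard mechanism and its regret $\rho_n$ for all sufficiently large $n$. The limit is
$$\rho_\infty=c\,e^{-c-c^3}\approx0.23079,\qquad\text{where } c^3+c^2=1.$$

**A better guarantee for every $n\ge2$.** One auction, which does not depend on $n$, improves on the bound implied by ABB for every $n\ge2$ (Theorem 2).

| number of buyers | 2 | 5 | 10 | 25 | $\infty$ |
|---|---|---|---|---|---|
| guarantee implied by ABB | 0.324 | 0.298 | 0.290 | 0.285 | 0.2815 |
| guarantee of Theorem 2 | 0.279 | 0.278 | 0.255 | 0.241 | 0.2308 |
| lower bound $\rho_n$ for standard mechanisms | – | 0.196 | 0.214 | 0.224 | 0.2308 |

**General insights.** The natural second-best analogue of ABB's theorem is false for every $n\ge2$: no SPA with a random reserve is minimax optimal (Theorem 3). For large $n$, no standard mechanism is minimax optimal either (Theorem 4). We do not determine the exact minimax regret over all DSIC mechanisms.

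### 1.2 Related Work

ABB's theorem has been extended to general supports [2] and to several units [3], both with the first-best benchmark. For that benchmark and one unit, [3] shows that bid-dependent prices do not help a standard mechanism. Here they do.

The second-best benchmark has mostly been studied for the ratio objective under shape restrictions [4–7]. Bid-dependent markups appear in [4, 6], and [7] shows that serving a lower bidder can help. We impose no shape restriction, so the benchmark may iron.

We borrow several ingredients. Our auction is a lookahead auction in the sense of Ronen [8], built on the random price of Bergemann and Schlag [9]. Our lower bound mixes distributions with isorevenue weights, as in ABB's $e^{-2}$ bound; see also [10]. The Ramsey argument comes from Correa et al. [11], and a similar reduction to the order of the bids is applied to standard mechanisms in [3]. Theorem 4 combines pooling, as in [2], with a mixing argument like that of [4].

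## 2 Problem Formulation

Let $n\ge2$, let $\mathcal F$ be the set of distributions on $[0,1]$, and let $v^{(1)}\ge v^{(2)}$ be the two highest values.

**Seller's problem.** As in ABB, $\mathcal M$ is the class of measurable, possibly randomized, DSIC and ex post individually rational mechanisms $m=(\mathbf x,\mathbf p)$. In any such mechanism, $x_i$ is nondecreasing in $v_i$ and
$$p_i(\mathbf v)\le v_ix_i(\mathbf v)-\int_0^{v_i}x_i(u,\mathbf v_{-i})\,du.\tag{1}$$
The subclass $\mathcal M_{\rm std}$ requires $x_i(\mathbf v)=0$ whenever $v_i<v^{(1)}$. The subclass $\mathcal M_{\rm spa}$ consists of the auctions $\mathrm{SPA}(\Phi)$, whose reserve is drawn from $\Phi\in\mathcal F$ independently of the bids.

Let $\mathrm{OPT}(F)$ be the optimal expected revenue for $n$ i.i.d. values from a known $F$. Define
$$\mathrm{Reg}(m,F)=\mathrm{OPT}(F)-\mathbb E\sum_ip_i(\mathbf v),\qquad \mathcal R_n(\mathcal M')=\inf_{m\in\mathcal M'}\sup_{F\in\mathcal F}\mathrm{Reg}(m,F).$$
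The infimum over $\mathcal M_{\rm spa}$ is attained, because revenue is upper semicontinuous in $\Phi$ and $\mathcal F$ is weakly compact.

**Benchmark.** Let $\Pi_F(\tau)=\max_{p\ge0}(p-\tau)\Pr(v\ge p)$ for $\tau\ge0$. The least nondecreasing concave majorant of the revenue curve is $\bar R_F(q)=\inf_{\tau\ge0}\{\tau q+\Pi_F(\tau)\}$. Myerson's theorem [12], in its form for general distributions [13], gives
$$\mathrm{OPT}(F)=n(n-1)\int_0^1\bar R_F(q)(1-q)^{n-2}\,dq.\tag{2}$$
Thus $\mathrm{OPT}$ depends only on $\Pi_F$. It is weakly continuous, since a change of $\varepsilon$ in Lévy distance changes $\Pi_F$ by at most $2\varepsilon$.

**Reduced distributions.** Let $F$ have finite support and an atom at $0$. Its support cuts $[0,1)$ into *gaps* $[a,b)$. For $u\in[a,b)$, put
$$L(u)=-n\log F(u),\qquad \Delta(u)=n\log\frac{F(a)}{F(a-)},\qquad B(u)=n(1-F(u))F(u)^{n-1}.$$
Then $\Delta=\infty$ exactly on the lowest gap, and $\int_0^1B=\mathbb E[v^{(1)}-v^{(2)}]$. For $0<\delta<\infty$, define
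$$\mu_n(\delta)=\frac1n\sum_{k=0}^{n-1}e^{-k\delta/n},\qquad \mu(\delta)=\frac{1-e^{-\delta}}{\delta},$$
and set $\mu_n(\infty)=\mu(\infty)=0$. Let $\alpha=1-\mu$, an increasing function. Comparing sum and integral gives $\mu\le\mu_n\le\mu+1/n$.

Call a mechanism *monotone* if its total payment is nondecreasing in every bid.

**Lemma 1.** *There is a family $\mathcal F_0$ of finitely supported distributions with an atom at $0$ such that every monotone mechanism has the same worst-case regret over $\mathcal F_0$ as over $\mathcal F$. Moreover, for $F\in\mathcal F_0$,*
$$\mathrm{OPT}(F)=\mathbb E\,v^{(1)}-\int_0^1B(u)\,\mu_n(\Delta(u))\,du.\tag{3}$$

The proof is in the Appendix.

## 3 Analysis of Minimax Regret for Standard Mechanisms

Fix $\gamma\in[0.46,0.5]$, let $\sigma=1-\gamma$, and define
$$s(y)=\frac{y}{1+\log(\gamma+y)}\ \text{ on }[0,\sigma],\qquad s(y)=y\ \text{ on }[\sigma,1].$$
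On $[0,\sigma]$, write $x=-\log(\gamma+y)\in[0,0.78]$, so that $s'(y)=(\gamma e^x-x)/(1-x)^2$. The derivative of this expression in $x$ has the sign of $\gamma e^x(3-x)-(1+x)$, which is positive. Hence $s$ is strictly concave on $[0,\sigma]$, with $s'\ge\gamma$.

Let $t=s^{-1}$ and $\ell(w)=w-t(w)$. Concavity gives $0\le\ell\le\sigma^2<\gamma$, and $\ell=0$ on $[\sigma,1]$.

**Definition.** The *waived-reserve auction* $W(\gamma)$ draws $r$ from the CDF $1+\log r$ on $[1/e,1]$. If $r\le\gamma+t(v^{(2)})$, it runs a second-price auction without reserve. Otherwise it uses the reserve $r$.

Each buyer faces a price that does not depend on her own bid and is at least the highest rival bid. Thus $W(\gamma)\in\mathcal M_{\rm std}$.

If $v^{(2)}=s(y)\le\sigma$, the waiver earns $s(y)(1+\log(\gamma+y))=y$ in expectation. The remaining reserves earn $(v^{(1)}-\gamma-y)^+$. If $v^{(2)}\ge\sigma$, the reserve is always waived. In both cases the expected total payment is
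$$\max\{t(v^{(2)}),\ v^{(1)}-\gamma\}.\tag{4}$$
In particular, $W(\gamma)$ is monotone.

For $3\le n\le\infty$, let $c_n$ be the unique root in $(0,1]$ of
$$\frac{c}{1+c/n}+\frac{c}{(1+c)^2}=1.$$
Put
$$\theta_n=\frac{c_n}{1+c_n},\quad b_n=e^{-\theta_n},\quad \gamma_n=\frac{b_nc_n}{1+c_n/n},\quad \rho_n=\Big(1-\frac1n\Big)\frac{b_nc_n}{(1+c_n/n)^n},$$
taking limits when $n=\infty$.

**Theorem 1 (Optimal standard mechanism).** *For every $n\ge3$, we have $\mathcal R_n(\mathcal M_{\rm std})\ge\rho_n$. For all sufficiently large $n$,*
$$\mathcal R_n(\mathcal M_{\rm std})=\rho_n,$$
*and an optimal mechanism $m_n^*$ runs the second-price auction without reserve with probability $1/n$ and $W(\gamma_n)$ otherwise.*

**Theorem 2 (A guarantee for every $n$).** *For every $n\ge2$, the worst-case regret of $W(\gamma_\infty)$ is at most $\rho_\infty+0.234/n$. For $n=2$, it is at most $0.279$.*

**Remark.** For $n=2,3,4$, these bounds are below ABB's values $0.3238$, $0.3093$ and $0.3021$. For $n\ge5$, they are below ABB's limit $0.2815$.

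### 3.1 Key Ideas for the Proof of Theorem 1

Let $a_n=\theta_nb_n$ and $\ell_n=\theta_n^2b_n$. Nature's worst case has a crowd of nearly tied buyers at $a_n$ and about $c_n$ buyers at an unknown value in $[b_n,1]$. The informed seller pools the crowd and extracts almost the whole surplus. A standard mechanism that sells to the crowd must offer the same low price to a lone high buyer. The waiver balances these two losses.

The definitions give
$$a_n(1+c_n)=b_nc_n=\ell_n+\gamma_nc_n,\qquad \gamma_n=b_n(1-\theta_n+\theta_n^2).\tag{5}$$
When $\gamma=\gamma_n$, the point $y=b_n-\gamma_n$ has $s(y)=a_n$ and $s'(y)=1$. Thus $\ell$ has the unique maximizer $a_n$, with $\ell(a_n)=\ell_n$ and $\gamma_n+t(a_n)=b_n$. Also,
$$\rho_n=\Big(1-\frac1n\Big)\max_{0\le z\le1}\big[\ell_nz^n+\gamma_nn(1-z)z^{n-1}\big],\qquad \rho_\infty=\max_{x\ge0}e^{-x}(\ell_\infty+\gamma_\infty x).\tag{6}$$
To see this, substitute $z=(1+x/n)^{-1}$ in the first expression. In both problems, the derivative has the sign of $\gamma_n(1+x/n)-\ell_n-\gamma_nx$, which decreases and vanishes at $c_n$.

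Numerically, $c_\infty\approx0.75488$, $\gamma_\infty\approx0.49098$, $a_\infty\approx0.27978$, $b_\infty\approx0.65041$ and $\ell_\infty\approx0.12035$.

The main difficulty is that the benchmark can iron any number of intervals. We control it by pairing the thresholds $s(y)$ and $y+\gamma$ at which the two terms of (4) equal $y$.

### 3.2 Regret of the Waived-Reserve Auction

In this subsection $\gamma=\gamma_\infty$. For $F\in\mathcal F_0$ and $y\in[0,\sigma)$, write $\lambda=L(y+\gamma)$ and $\nu=L(s(y))$, so that $\nu\ge\lambda$. Define
$$\begin{aligned}
K(y)&=(\nu-\lambda)e^{-\nu}+\lambda e^{-\lambda}\alpha(\Delta(y+\gamma))\,\mathbf 1\{y+\gamma\ge\sigma\},\\
\Psi(y,h)&=(1-h)e^{-\nu}+K(y)-h\,\nu e^{-\nu}\mu(\Delta(s(y))),\\
J_n(F)&=\int_0^\sigma\Psi(y,s'(y))\,dy.
\end{aligned}$$
Call the gap $[a,b)$ containing $\sigma$ the *pivot*, and write $\Lambda=L(\sigma)$ and $D=\Delta(\sigma)$.

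**Proposition 1.** *For $F\in\mathcal F_0$, we have $\mathrm{Reg}(W(\gamma_\infty),F)\le J_n(F)+0.234/n$.*

**Proposition 2.** *For $F\in\mathcal F_0$, we have $J_n(F)\le\rho_\infty$. Along any sequence of pairs $(n,F)$ with $J_n(F)\to\rho_\infty$,*
$$\Lambda\to c_\infty,\qquad D\to\infty,\qquad a\to a_\infty,\qquad\liminf b\ge b_\infty.\tag{7}$$

With Lemma 1, these propositions give the first claim of Theorem 2. The Appendix proves both propositions and the claim for $n=2$.

### 3.3 Proof of Theorem 1

**Step 1 (No distribution exceeds $\rho_n$).** The mechanism $m_n^*$ is monotone. Suppose that for infinitely many $n$ some $F\in\mathcal F_0$ has $\mathrm{Reg}(m_n^*,F)>\rho_n$. The total payment of $m_n^*$ converges uniformly to that of $W(\gamma_\infty)$. Propositions 1 and 2 therefore give $J_n(F)\to\rho_\infty$, so (7) holds.

Keep the pivot $[a,b)$, but now let $t$ and $\ell$ correspond to $\gamma_n$. For large $n$, we have $0<a<1-\gamma_n<b$, $D<\infty$ and $\Lambda\le0.8$. Put $z=F(a)$ and $\omega=\Pr(v^{(2)}<a)$. By (3) and (4),
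$$\mathrm{Reg}(m_n^*,F)=\int_0^1B\,(1-\mu_n(\Delta))\,du+\Big(1-\frac1n\Big)\mathbb E\Big[\ell(v^{(2)})-\big(v^{(1)}-\gamma_n-t(v^{(2)})\big)^+\Big].$$

For $u<a$, the integrand is at most $\omega$. For $u\ge a$, let
$$N(u)=\Pr(v^{(2)}\le a,\ v^{(1)}>u)=n(1-F(u))z^{n-1}\le B(a).$$
We claim that the integrand is then at most $(1-\mu_n(D))N(u)$. This is an equality on the pivot. On higher gaps, the integrand is at most $e^{0.8}\alpha(0.8)N(u)\le0.7N(u)$, while $\mu_n(D)\to0$.

Let $u_0=\gamma_n+t(a)$. The positive part has expectation at least $\int_{u_0}^1N$. Since $\mu_n(D)\ge1/n$, it offsets the integral over $[u_0,1]$. Next, $u_0-a=\gamma_n-\ell(a)$ and
$$\mathbb E\,\ell(v^{(2)})\le\ell(a)(z^n+B(a))+\ell_n\omega.$$
Combining these bounds gives
$$\mathrm{Reg}(m_n^*,F)\le\Big(1-\frac1n\Big)\big[\ell(a)z^n+\gamma_nB(a)\big]-(\gamma_n-\ell(a))B(a)\Big(\mu_n(D)-\frac1n\Big)+\omega.$$
The first term is at most $\rho_n$ by (6). The factor $(\gamma_n-\ell(a))B(a)$ has a positive limit. With $\zeta=e^{-D/n}$,
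$$\mu_n(D)-\frac1n=\frac{\zeta(1-\zeta^{n-1})}{n(1-\zeta)}\ge\frac{\zeta(1-\zeta^{n-1})}{D},\qquad \omega\le\zeta^{n-1}(1+\Lambda+D).$$
Since $\zeta^{n-2}\le e^{-D/3}$ and $D\to\infty$, we get $\omega=o(\mu_n(D)-1/n)$. The regret is therefore eventually at most $\rho_n$, a contradiction.

**Step 2 (No standard mechanism beats $\rho_n$).** Fix $n\ge3$, $m\in\mathcal M_{\rm std}$ and $0<\varepsilon<b_n-a_n$. For rival bids $\mathbf w\in[a_n,a_n+\varepsilon]^{n-1}$, let $\xi_i(\mathbf w)=x_i(a_n+\varepsilon,\mathbf w)$.

Color each $(n-1)$-element subset of this interval by the numbers $\lfloor\xi_i(\mathbf w)/\varepsilon\rfloor$, listed over all buyers $i$ and all assignments of the subset's ranks to her rivals. There are finitely many colors. By Ramsey's theorem, some infinite subset has all its $(n-1)$-element subsets of one color. Choose $T$ within it with $|T|=\lceil1/\varepsilon\rceil$. For distinct bids in $T$, the rivals' ranking determines $\xi_i(\mathbf w)$ to within $\varepsilon$.

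Let $z=(1+c_n/n)^{-1}$. Under $F_b$, a value is *low*, uniform on $T$, with probability $z$. Otherwise it is *high*, equal to $b$. Draw $b\in[b_n,1]$ with $\Pr(b\ge u)=b_n/u$, so that $\mathbb Eb=b_n+a_n$. There is no high buyer with probability $z^n$, and exactly one with probability $c_nz^n$.

The informed seller can set the reserve $a_n$ and treat bids in $[a_n,b)$ as tied. She earns $a_n$, $b-(b-a_n)/n$ or $b$ when there are zero, one or at least two high buyers. On the last event, $m$ earns at most $b$. On the first two events, her expected revenue is, by (5),
$$z^n\big[a_n+c_n\big(a_n+(1-1/n)b_n\big)\big]=z^nb_nc_n+\rho_n.\tag{8}$$

On those two events, buyer $i$ can make a positive payment in $m$ only if all her rivals are low. Condition on this, and let $\bar\xi_i=\mathbb E\,\xi_i(\mathbf w)$.

- If she is low, she pays at most $(a_n+\varepsilon)\xi_i(\mathbf w)\mathbf 1\{v_i\ge\max\mathbf w\}$. Ties have probability $O(\varepsilon)$. Without ties, she is highest with probability $1/n$, independently of the rivals' ranking. Her expected payment is at most $a_n\bar\xi_i/n+O(\varepsilon)$.
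- If she is high, use $\mathbb E_b\big[b\,x_i(b,\mathbf w)-\int_{b_n}^bx_i(u,\mathbf w)\,du\big]=b_nx_i(1,\mathbf w)$. By (1), her expected payment is at most $b_n-(b_n-a_n)\bar\xi_i+O(\varepsilon)$.

Her total contribution is therefore at most
$$\frac{z^n}{n}\Big[b_nc_n+\bar\xi_i\big(a_n(1+c_n)-b_nc_n\big)\Big]+O(\varepsilon)=\frac{z^nb_nc_n}{n}+O(\varepsilon).$$
Summing over $i$ and subtracting from (8) gives $\mathbb E_b\,\mathrm{Reg}(m,F_b)\ge\rho_n-O(\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4 Minimax Regret over All DSIC Mechanisms

### 4.1 Second-Price Auctions Are Never Optimal

**Theorem 3.** *For every $n\ge2$, we have $\mathcal R_n(\mathcal M)<\mathcal R_n(\mathcal M_{\rm spa})$.*

The reason is that Nature, facing a random reserve, moves all values below the monopoly price to zero. Against the resulting distributions, a positive rival bid is a better price than any higher reserve.

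*Proof.* Suppose both values equal $V$, which is positive by ABB's lower bound. Let $\Phi$ be an optimal reserve distribution, and let $\underline r\le\bar r$ be the endpoints of its support. Put $\kappa=(1-1/n)^{n-1}=\max_q nq(1-q)^{n-1}$. The distribution on $\{0,1\}$ with mass $1/n$ at $1$ gives
$$V\ge\kappa(1-\mathbb E_\Phi r).\tag{9}$$

**Step 1 (The reserve is random).** Suppose the reserve is a constant $r$. If $r>0$, put mass $q$ at $1$ and the rest just below $r$. Comparing with the auction that pools the low values gives
$$V\ge(1-q)^nr+(n-1)q(1-q)^{n-1}(1-r).$$
For $r=0$, this follows from (9). Take $q=0$ when $n=2$, $q=1/4$ when $n=3$, and $q=1/n$ when $n\ge4$. Together with (9), we obtain the respective lower bounds
$$\max\Big\{r,\frac{1-r}2\Big\},\qquad\max\Big\{\frac{18+9r}{64},\frac{4(1-r)}9\Big\},\qquad\Big(1-\frac1n\Big)^n.$$
Each exceeds $0.316$, contradicting Theorem 2. Hence $\underline r<\bar r$.

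**Step 2 (A mixed strategy for Nature).** Let $\mathcal K$ be the convex set of lower semicontinuous functions $P:[0,1]^n\to[0,1]$ that lie below the total payment of some mechanism in $\mathcal M$. For a probability measure $\pi$ on $\mathcal F$, consider $\int(\mathrm{OPT}(F)-\mathbb E_FP)\,d\pi$.

This payoff is affine in each argument and upper semicontinuous in $\pi$, which ranges over a compact convex set. Under these hypotheses, Fan's minimax theorem [14] gives $\max_\pi\inf_P=\inf_P\max_\pi$. So some $\pi$ makes the payoff at least $V$ for every $P\in\mathcal K$.

Define a mechanism $m'$ as follows. Draw $r\sim\Phi$ and select one buyer uniformly at random. Run $\mathrm{SPA}(r)$, except that if the selected buyer's highest rival bid $w$ lies in $(\underline r,r)$, lower her price from $r$ to $w$. This is DSIC. It is feasible because no rival meets the reserve in that case.

We claim that, for $m=m'$ and for every $m\in\mathcal M_{\rm spa}$,
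$$\int\mathrm{Reg}(m,F)\,d\pi\ge V.\tag{10}$$
Replace $r$ by $(r-\varepsilon)^+$. For $m'$, also change the special price to $w-\varepsilon$, offered when $w\in(\underline r+\varepsilon,r-\varepsilon)$. Fix a profile $\mathbf v$ and the random draws. For all small $\varepsilon$, the new revenue at every profile within sup-distance $\varepsilon/3$ of $\mathbf v$ is at least the old revenue at $\mathbf v$ minus $2\varepsilon$.

The lower semicontinuous envelopes of the new expected total payments belong to $\mathcal K$. By the preceding observation, their pointwise $\liminf$ is at least the old total payment. Fatou's lemma now gives (10).

In particular, $\pi$-almost every $F$ maximizes $\mathrm{Reg}(\mathrm{SPA}(\Phi),\cdot)$.

**Step 3 (Structure of maximizers).** Fix a maximizer $F$. Let $\bar v$ be the top of its support, let $Q(p)=\Pr(v\ge p)$, and let $p_0$ be the largest maximizer of $pQ(p)$.

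Let $S$ be the set of prices in $[p_0,\bar v]$ that attain $\Pi_F(\tau)$ for some $\tau\in[0,\bar v]$. This set is closed, by upper semicontinuity of $Q$. It contains an optimal price for every such $\tau$, because optimal prices rise with $\tau$. Rounding values down to $S\cup\{0\}$ therefore preserves $\Pi_F$ and $\mathrm{OPT}$.

Rounding never raises the revenue of $\mathrm{SPA}(\Phi)$. It strictly lowers it when all values lie in $(\underline r,1]\setminus S$. Hence $F$ gives that set no mass. It follows that, for $F$-almost every $w>\underline r$,
$$wQ(w)>pQ(p)\qquad\text{for all }p>w.\tag{11}$$
Indeed, if $w\in S$ is optimal for $\tau=0$, then $w=p_0$. If it is optimal for some $\tau\in(0,\bar v)$, then $Q(p)<Q(w)$ and $wQ(w)-pQ(p)\ge\tau(Q(w)-Q(p))>0$. The remaining point $\bar v$ either has no mass or satisfies (11).

**Step 4 (Contradiction).** The revenue gain of $m'$ over $\mathrm{SPA}(\Phi)$ is
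$$\mathbb E\big[(wQ(w)-rQ(r))\,\mathbf 1\{\underline r<w<r\}\big],$$
where $w$ is the highest of $n-1$ values. By (10) and (11), $\pi$-almost every $F$ has no mass in $(\underline r,\bar r)$.

A maximizer $F$ cannot share an atom at $\underline r>0$ with $\Phi$. Moving that atom slightly down would lower revenue by a fixed amount and barely change $\mathrm{OPT}$. Hence $\mathrm{SPA}(\Phi)$ almost surely earns nothing when $v^{(1)}\le\underline r$.

Consequently, $\mathrm{SPA}(\bar r)$ earns at least as much as $\mathrm{SPA}(\Phi)$, and strictly more unless $Q(\bar r)\in\{0,1\}$. By (10), $Q(\bar r)\in\{0,1\}$ for $\pi$-almost every $F$.

If $Q(\bar r)=1$, the regret is at most $\mathbb E[v^{(1)}-v^{(2)}]\le\kappa(1-\bar r)$, which is less than $V$ by (9). Thus $\pi$-almost every $F$ has $Q(\bar r)=0$, zero revenue and $\mathrm{OPT}(F)=V>0$. The auction without reserve earns positive revenue on each such $F$, contradicting (10). ∎

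### 4.2 Selling to Lower Bidders Is Necessary in Large Markets

**Theorem 4.** *We have $\limsup_n\mathcal R_n(\mathcal M)<\rho_\infty$. For all sufficiently large $n$,*
$$\mathcal R_n(\mathcal M)<\mathcal R_n(\mathcal M_{\rm std})<\mathcal R_n(\mathcal M_{\rm spa}).$$

*Proof.* Let $\hat m$ be the auction with reserve $0.27$ that treats bids in $[0.27,0.6)$ as tied, breaks ties uniformly, and charges threshold payments. Its expected total payment is:

- $v^{(2)}$, if at least two bids reach $0.6$;
- $0.6-0.33/(k+1)$, if exactly one does and $k$ bids are pooled;
- $0.27\cdot\mathbf 1\{v^{(1)}\ge0.27\}$, otherwise.

Thus $\hat m$ is monotone.

Consider a sequence with $n\to\infty$ that satisfies (7). Eventually $0.27<a<0.28$ and $b>0.6$, and the number of values equal to $a$ tends to infinity in probability. Using $\mathrm{OPT}\le\mathbb Ev^{(1)}$,
$$\mathrm{Reg}(\hat m,F)\le\int_{0.6}^1B(u)\,du+0.01+o(1)\le\frac{0.4}{e}+0.01+o(1).$$
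By Proposition 2, there is therefore $\delta\in(0,0.1)$ such that, for all large $n$, every $F\in\mathcal F_0$ satisfies $J_n(F)\le\rho_\infty-\delta$ or $\mathrm{Reg}(\hat m,F)\le0.2$.

Run $\hat m$ with probability $\delta/2$ and $W(\gamma_\infty)$ otherwise. In either case, the regret is at most $\rho_\infty-0.015\,\delta+0.234/n$. Lemma 1 and Theorem 1 give the first claim and the first inequality.

For the second inequality, use the distributions $F_b$ of Section 3.3 with $T=\{a_n\}$. Averaged over $b$, every reserve earns at most $z^nb_nc_n$ on the events with at most one high buyer. By (8), the average shortfall of $\mathrm{SPA}(\Phi)$ relative to the informed auction used there is at least $\rho_n$.

If $\Phi$ has mass above $b_n$, the average is strictly larger, because sales with two high buyers are lost. Otherwise, the shortfall is strictly increasing in $b$, so it exceeds $\rho_n$ at $b=1$. Since an optimal $\Phi$ exists, $\mathcal R_n(\mathcal M_{\rm spa})>\rho_n$. ∎

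## 5 Conclusion

Against the second-best benchmark, a random reserve is never minimax optimal once there are two buyers. In large markets, the best standard mechanism waives its reserve according to the second-highest bid, and pooling does better still.

The exact value of $\mathcal R_n(\mathcal M)$ remains open. By ABB's lower bound and Theorem 4, its limit points lie in $[e^{-2},\rho_\infty)$. We also have not made explicit the threshold on $n$ in Theorem 1 or the sizes of the gaps in Theorems 3 and 4.

## Appendix: Proofs from Sections 2 and 3

### Proof of Lemma 1

Given $F$, round values down to an $\varepsilon$-grid and replace each value by $0$ with probability $\varepsilon$. As $\varepsilon\to0$, the change in $\mathrm{OPT}$ vanishes. Next, repeatedly move a positive atom to the next lower support point whenever doing so preserves $\Pi_F$. None of these operations raises the revenue of a monotone mechanism. Let $\mathcal F_0$ consist of the resulting distributions.

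Take $F\in\mathcal F_0$, with positive support points $w_1>\dots>w_k$. Put $q_j=\Pr(v\ge w_j)$ and $A_j=1-(1-q_j)^n$, with $A_0=0$. Each $w_j$ is optimal for some $\tau\ge0$, since otherwise it could be removed. Thus $\bar R_F$ interpolates linearly between the origin and the points $(q_j,w_jq_j)$, and is then constant.

Its slopes are $\phi_1=w_1$ and $\phi_{j+1}=w_{j+1}-(w_j-w_{j+1})q_j/(q_{j+1}-q_j)$. Integrating (2) by parts gives
$$\mathrm{OPT}(F)=\sum_{j=1}^k\phi_j(A_j-A_{j-1})=\mathbb Ev^{(1)}-\sum_{j=1}^{k-1}(w_j-w_{j+1})\,q_j\frac{A_{j+1}-A_j}{q_{j+1}-q_j}.$$
Expanding each difference quotient as a geometric sum gives (3). ∎

### Proof of Proposition 1

Since $B\ge Le^{-L}$ and $\mu_n\ge\mu$, equation (3) gives
$$\mathrm{OPT}(F)\le1-\int_0^1e^{-L}\big(1+L\mu(\Delta)\big)\,du.$$
Let $E_n(x)=e^{-x}\big(n(e^{x/n}-1)-x\big)\ge0$. The probability that the payment (4) is at most $y$ equals
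$$\begin{cases}e^{-\nu}(1+\nu-\lambda)+e^{-\lambda}E_n(\nu-\lambda),&y<\sigma,\\ e^{-L(y)}(1+L(y))+E_n(L(y)),&y\ge\sigma.\end{cases}$$
Revenue is $1$ minus the integral of this probability. Subtract it from the bound on $\mathrm{OPT}$, substituting $u=s(y)$ below $\sigma$ and $u=y+\gamma$ above $\sigma$. Since $\gamma\le\sigma$,
$$\mathrm{Reg}(W(\gamma),F)\le J_n(F)+\int_0^\sigma\big[e^{-\lambda}E_n(\nu-\lambda)+E_n(\lambda)\big]\,dy.$$

Comparing power series gives $E_n\le(2/n)E_2$. Put $e^{-x/2}=(1-w)/(1+w)$, so that $x\ge4w+4w^3/3$. Then
$$\frac{E_2(x)}{1-e^{-x}}=1-w-\frac{(1-w)^2}{4w}\,x\le w(1-w)-\frac{w^2(1-w)^2}{3}\le\frac{11}{48}.$$
The error integrand is therefore at most $11/(24n)$, and $11\sigma/24<0.234$. ∎

### Proof of Proposition 2

For $A>0$, let $M(A,C)=\max_{x\ge0}e^{-x}(Ax+C)$. This equals $C$ if $C\ge A$, and $Ae^{C/A-1}$ otherwise.

**A pointwise bound.** We first show that
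$$K(y)\le1/e.\tag{12}$$
If $\nu=\lambda$, then $K\le\lambda e^{-\lambda}\le1/e$. Otherwise, $\delta=\nu-\lambda\ge\Delta(y+\gamma)$, so
$$K\le e^{-\lambda}\big(\lambda\alpha(\delta)+\delta e^{-\delta}\big).$$
For $\delta\le1$, this is at most $M(1/e,1/e)=1/e$, because $\alpha(1)=1/e$.

For $\delta>1$, put $x=1/\delta$. The inequality $\delta-1/\delta\ge2\log\delta$ gives $\delta e^{-\delta}\le xe^{-x}$. Also,
$$\alpha(\delta)\le1-x+x^2/e\le e^{-x},$$
because $(e^{-x}-1+x)/x^2=\int_0^1(1-r)e^{-rx}dr$ decreases and equals $1/e$ at $x=1$. Thus $K\le(\lambda+x)e^{-\lambda-x}\le1/e$.

If $\Lambda<1$, every gap above the pivot has $\Delta<1$, and hence $\alpha(\Delta)\le1/e$. Using $\lambda e^{-\lambda-1}\le\lambda e^{-\Lambda}$ on those gaps, we obtain
$$K(y)\le\Lambda e^{-\Lambda}\,\mathbf 1\{y+\gamma\ge\sigma\}\qquad\text{when }\Lambda<1\text{ and }s(y)\ge a.\tag{13}$$

**An integration bound.** Divide $[0,\sigma]$ at the five points in the table below, with slopes $h_j=s'(y_j)$. On each subinterval, $s'$ lies between consecutive slopes. Bound a convex function $\varphi$ by its chord between them and integrate, using that $\int s'$ is the increment of $s$. This gives
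$$\int_0^\sigma\varphi(s'(y))\,dy\le\sum_j\omega_j\varphi(h_j),\tag{14}$$
with the listed weights. We apply (14) to $\varphi(h)=\sup_y\Psi(y,h)$, which is convex because $\Psi$ is affine in $h$. The last four rows are rounded upward.

| $\gamma+y_j$ | $\gamma$ | 0.55 | $b_\infty$ | 0.8 | 1 |
|---|---|---|---|---|---|
| $s(y_j)$ | 0 | 0.14677 | 0.27978 | 0.39779 | 0.50902 |
| $h_j$ | 3.46451 | 1.82303 | 1 | 0.64718 | 0.49098 |
| weight $\omega_j$ | 0.0239 | 0.0748 | 0.1209 | 0.1731 | 0.1166 |
| bound in Case 2 | 0.148 | 0.210 | 0.368 | 0.524 | 0.613 |
| bound in Case 3 | 0.264 | 0.319 | 0.368 | 0.498 | 0.568 |
| $1/(1+\min\{h_j,2\})$ | 0.334 | 0.355 | 0.500 | 0.608 | 0.671 |

**Case 1: $\Lambda\ge1$.** Here $\nu\ge1$. For $y<\sigma-\gamma$, also $\lambda\ge1$, so $K\le e^{-2}$. Since $\int_0^\sigma(1-s')^+=\ell_\infty$, inequality (12) gives
$$J_n(F)\le(\gamma+\ell_\infty)/e+(\sigma-\gamma)/e^2<0.228.$$

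**Case 2: $\Lambda<1$ and $D\le1$.** From $1+x\le e^x$, we get $(1-h+\nu-\lambda)e^{-\nu}\le e^{-\lambda}e^{-h}$. Hence $\varphi(h)\le M(1/e,e^{-h})$. The table and (14) give $J_n(F)<0.226$.

**Case 3: $\Lambda<1$ and $1<D<3$.** For $h>1$, the argument of Case 2 gives $\varphi(h)\le M(\alpha(3),e^{-h})$. For $h\le1$, use (13) if $s(y)\ge a$, and use (12) with $\nu\ge D>1$ otherwise. This gives
$$\varphi(h)\le\max\big\{M(1-h\mu(3),\,1-h),\ (2-h)/e\big\}.$$
The table and (14) give $J_n(F)<0.228$.

**Case 4: $\Lambda<1$ and $D\ge3$.** Let $y_0=t(a)$. For $y\ge y_0$, inequality (13) gives
$$e^\Lambda\Psi(y,s')\le1-s'+\Lambda\mathbf 1\{y+\gamma\ge\sigma\}-\Lambda\mu(D)s'.$$
For $y<y_0$, let $\eta=\nu-\Lambda\ge D$. We claim that
$$e^\Lambda\Psi(y,s')\le e^{-\eta}(1-s'+\eta)+\Lambda(1-\mu(D))\mathbf 1\{y+\gamma\ge\sigma\}-\tfrac\Lambda4\mathbf 1\{y+\gamma\ge b\}.$$
If $y+\gamma<\sigma$, this follows from $\lambda\ge\Lambda$. If $\sigma\le y+\gamma<b$, it follows from $\lambda=\Lambda$. If $y+\gamma\ge b$, it follows from
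$$e^\Lambda K-\eta e^{-\eta}\le\Lambda(e^{-3}+e^{-1})\le\Lambda\big(\tfrac34-\mu(3)\big).$$

On integrating, the coefficient of $-\Lambda\mu(D)$ is $\sigma-a+(y_0+\gamma-\sigma)^+\ge\gamma-\ell(a)\ge0.37$. Therefore
$$e^\Lambda J_n(F)\le Y+\gamma\Lambda-0.37\Lambda\mu(D)-\tfrac\Lambda4(\gamma+t(a)-b)^+,\tag{15}$$
where
$$Y=\int_{y_0}^\sigma(1-s')\,dy+\int_0^{y_0}e^{-\eta}(1-s'+\eta)\,dy\le\ell(a)+(1+D)e^{-D}.\tag{16}$$

Both integrands in $Y$ are at most $(1-s')^++De^{-D}$. For $y\ge0.31$, they are at most $1-s'$, because then $1-s'\ge0.35$, $e^{-\eta}\le0.05$ and $\eta e^{-\eta}\le0.15$. Moreover, $De^{-D}/\mu(D)=D^2/(e^D-1)\le0.472$ for finite $D\ge3$. Hence
$$Y\le\ell_\infty+0.31De^{-D}\le\ell_\infty+0.148\,\mu(D).$$
Substituting in (15),
$$J_n(F)\le e^{-\Lambda}\Big[\ell_\infty+\gamma\Lambda-0.37\mu(D)(\Lambda-0.4)-\tfrac\Lambda4(\gamma+t(a)-b)^+\Big].\tag{17}$$
If $\Lambda<0.4$, then $\mu(D)\le0.317$ gives $J_n(F)\le M(0.374,0.168)<0.216$. If $\Lambda\ge0.4$, then (6) gives $J_n(F)\le\rho_\infty$.

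**Near equality.** If $J_n(F)\to\rho_\infty$, then eventually Case 4 holds with $\Lambda\ge0.4$. By (6) and (17), we have $\Lambda\to c_\infty$, $\mu(D)\to0$ and $(\gamma+t(a)-b)^+\to0$. Inequalities (15) and (16) then force $\ell(a)\to\ell_\infty$. Thus $a\to a_\infty$ and $\gamma+t(a)\to b_\infty$, which proves (7). ∎

### Proof of Theorem 2 for $n=2$

Let $F\in\mathcal F_0$ and $g=B\,(1-\mu_2(\Delta))$. For $y<\sigma$, put $z=F(s(y))$ and $q=1-F(y+\gamma)$. Use (3), (4), $g\le B$ and $\int_0^\sigma(s'-1)=0$. The substitutions from Proposition 1 then give
$$\mathrm{Reg}(W(\gamma),F)\le\int_0^\sigma\big[2z-(1+s')z^2+g(y+\gamma)-2qz\big]\,dy.$$
If $s(y)$ and $y+\gamma$ lie in the same gap, then $g(y+\gamma)\le2qz$. Otherwise, $g(y+\gamma)\le q(1-z-q)$. In both cases,
$$g(y+\gamma)-2qz\le\big((1-3z)^+\big)^2/4.$$
With $h=\min\{s',2\}$, the integrand is thus at most $2z-(1+h)z^2+((1-3z)^+)^2/4$. This function is nondecreasing on $[0,1/3]$, and its maximum over $[0,1]$ is $1/(1+h)$.

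The function $1/(1+\min\{\cdot,2\})$ is convex. By (14) and the last row of the table, the regret is at most $0.279$. Lemma 1 extends the bound to all $F$. ∎
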